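\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,bm,enumitem}
\usepackage[colorlinks]{hyperref}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\ALG}{\mathsf{ALG}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Simple Upper Bounds for Online Combinatorial Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online combinatorial auctions in the prophet IID model, with $m$ agents, $n$ items, and bundles of size at most $k$. Marinkovic, Soto, and Verdugo proved that the competitiveness of every online algorithm is $O(\log(k)/k)$, $O(\log(m)/m)$, and $O(\log(n)/\sqrt{n})$. We give a simpler proof of this theorem. In our instance, the first useful bundle sold blocks all but one of the remaining agents in expectation, so the analysis needs only linearity of expectation. The same proof sharpens the last two bounds to $O(1/m)$, which is optimal, and $O(\sqrt{\log(n)/n})$.

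As a further application, we combine the argument with Ruzsa--Szemer\'edi graphs to obtain the bounds $O(\log\log(k)/k)$ and $O(\sqrt{\log\log(n)/n})$.
\end{abstract}

\section{Introduction}

A prophet inequality compares a decision-maker who sees random weights one at a time with a prophet who knows them all in advance. When a single item is for sale, the decision-maker can secure half of the prophet's expected weight \cite{KS77}. In a combinatorial auction, agents want bundles of items, and one early sale can conflict with many later ones. The loss then depends on how large the bundles are.

In the \emph{$k$-bounded online combinatorial auction problem}, every bundle has at most $k$ items. The known guarantees are of order $1/k$. Kesselheim et al.\ \cite{KRTV13} obtained $1/(ek)$ in the secretary model, Correa et al.\ \cite{CCFPW22} obtained $1/(k+1)$ in the prophet model, and Marinkovic, Soto, and Verdugo \cite{MSV} obtained $(1-e^{-k})/k$ in the prophet IID model. This work concerns the matching impossibility results.

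\subsection{Our Contributions and Techniques}

Improving on bounds of Kesselheim et al.\ \cite{KRTV13}, Marinkovic et al.\ \cite[Theorem 1]{MSV} showed that, even with IID agents, the competitiveness of every algorithm is $O(\log(k)/k)$, $O(\log(m)/m)$, and $O(\log(n)/\sqrt n)$, where $m$ counts the agents and $n$ the items. Our main contribution is a simpler proof of this theorem, which also improves the last two bounds (Theorem~\ref{thm:main}). The proof is contained in Section~\ref{sec:main} and uses no outside result.

The instance of \cite{MSV} places two items in each off-diagonal cell of an $m\times m$ table and adds $m$ auxiliary items. Its offline solution is built by coordinating the choices of each pair of agents. Online, each sale halves the chance of a further one, and an exponential potential, an induction, and Jensen's inequality bound the number of sales by $\log_2(m+1)$.

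We split the items into $m$ blocks with no further structure. An agent wants a random half of a random block, together with \emph{any} $\lceil\log_2 m\rceil$ items from every block. The prophet hands out the halves first and fills the bundles from what is left. An online algorithm must pick the extra items before seeing the later halves, and its first sale already hits almost all of them. The logarithm thus moves from the analysis into the bundle size, and neither the table nor the potential is needed.

Three ingredients come from \cite{MSV}: uniformly random labels, a random set of mandatory items attached to the label, and the count of distinct labels as a bound on the optimum. The plan of letting one acceptance rule out almost everything else goes back to Babaioff, Immorlica, and Kleinberg \cite{BIK07}; see also \cite{KW12}.

Recently, Fotakis, Platanos, and Tolias \cite{FPT26} proved an $O(\log(k)/k)$ bound for single-minded agents whose bundles take one item from each of several pools. Their distributions are not identical, and their analysis also uses an exponential potential. For fixed bundles with IID Bernoulli weights, they obtain $e^{O(\sqrt{\log k})}/k$. These results are incomparable with ours, as our agents are not single-minded. Soto and Verdugo \cite{SV24} give upper bounds for $k=2$. Ma, MacRury, and Zhang \cite{MMZ24} give bounds of order $1/k$ against the linear relaxation, which is a stronger benchmark than the prophet.

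In Section~\ref{sec:rs}, we reuse the argument with the Ruzsa--Szemer\'edi graphs of Fischer et al.\ \cite{FLNRRS02} and replace $\log(k)$ by $\log\log(k)$ (Theorem~\ref{thm:rs}). To our knowledge, this is the first upper bound of order $o(\log(k)/k)$. Section~\ref{sec:main} does not depend on it.

\medskip
\noindent{\bf Summary of the bounds.} Table~\ref{tab} in Section~\ref{sec:table} compares our results with the earlier ones.

\section{Preliminaries}

\noindent{\bf Combinatorial auctions.} An instance has $m$ agents and a hypergraph $G=(V,E)$ with $n$ nodes, called \emph{items}. The members of $E$ are called \emph{bundles} and have at most $k$ items each. Agent $a$ has a weight function $w_a\colon E\to\RR_+$. A feasible assignment gives each agent at most one bundle, so that the assigned bundles are pairwise disjoint. We write $\OPT$ for the largest total weight of a feasible assignment.

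\medskip
\noindent{\bf Prophet IID model.} The weight functions are drawn independently from one known distribution and revealed one at a time. On seeing $w_a$, the algorithm irrevocably gives $a$ a bundle or nothing, keeping the assignment feasible. It may be randomized, and its running time is unrestricted. We write $\ALG$ for the weight it collects. The algorithm is \emph{$\gamma$-competitive} if $\EE[\ALG]\ge\gamma\,\EE[\OPT]$ on every instance. Algorithms for the prophet, prophet-secretary, and secretary models keep their guarantees on IID instances, so our upper bounds hold in those models too.

\section{Simple Upper Bounds for \texorpdfstring{$k$}{k}-bounded Combinatorial Auctions}\label{sec:main}

The following is our main result.

\begin{theorem}\label{thm:main}
In the prophet IID model, every algorithm for the $k$-bounded online combinatorial auction problem has competitiveness $O(\log(k)/k)$, $O(1/m)$, and $O(\sqrt{\log(n)/n})$.
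\end{theorem}

Each of these bounds implies the corresponding one in \cite[Theorem 1]{MSV}. As in that work, a single family of instances gives all three.

Fix $m\ge2$, and let $b=\lceil\log_2 m\rceil$ and $k=2bm$. The items form $m$ disjoint \emph{blocks} $V_1,\dots,V_m$ of size $2bm$ each, so $n=2bm^2$. Every nonempty set of at most $k$ items is a bundle. Each agent $a$ independently draws a uniformly random \emph{label} $\ell(a)\in[m]$, and then a uniformly random set $C(a)\subseteq V_{\ell(a)}$ of size $bm$, called its \emph{core}. Its weight function is
\[
w_a(B)=\begin{cases}
1 & \text{if } C(a)\subseteq B \text{ and } |B\cap V_i|\ge b \text{ for every } i\in[m],\\
0 & \text{otherwise.}
\end{cases}
\]
We first bound what can be collected online.

\begin{lemma}\label{lem:online}
On this instance, every online algorithm has $\EE[\ALG]\le 2$.
\end{lemma}

\begin{proof}
Call an agent \emph{served} if it receives a bundle of weight one, so that $\ALG$ counts the served agents. Fix an agent $a$, and condition on the random bits of the algorithm and on the weight functions revealed before $a$. This determines all earlier decisions and leaves the distribution of $(\ell(a),C(a))$ unchanged.

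Suppose that an earlier agent was served, with bundle $B$. Then $a$ can be served only if $C(a)\cap B=\emptyset$. Whatever the label $\ell(a)$ is, $B$ contains at least $b$ items of $V_{\ell(a)}$, and the core misses $b$ given items of its block with probability
\[
\prod_{j=0}^{b-1}\frac{bm-j}{2bm-j}\le 2^{-b}\le\frac1m .
\]
So each agent has probability at most $1/m$ of being served without being the first served. Adding one for the first served agent gives $\EE[\ALG]\le 1+m\cdot(1/m)=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Offline, choose one agent for each label that occurs, and give it its core. These cores lie in different blocks, so they are disjoint and leave at least $bm$ free items in every block. At most $m$ agents were chosen, so we can give each of them $b$ free items from every block. Each now holds $bm+bm=k$ items, which form a bundle of weight one. Hence $\OPT$ is at least the number of distinct labels, and
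\[
\EE[\OPT]\ge m\bigl(1-(1-1/m)^m\bigr)\ge m/2 .
\]
By Lemma~\ref{lem:online}, no algorithm has competitiveness above $4/m$. Since $k=\Theta(m\log m)$ and $n=\Theta(m^2\log m)$, this is $O(\log(k)/k)$ and $O(\sqrt{\log(n)/n})$.

To cover every large $k$, use $m=\lfloor k/(2\lceil\log_2k\rceil)\rfloor$. To cover every large $n$, use $m=\lfloor\sqrt{n/(2\lceil\log_2n\rceil)}\rfloor$ and add items that nobody wants.
\end{proof}

\noindent{\bf Remark.} The three parameters can also be prescribed at once. Given large $k$, $m$, and $n$, let $r\le m$ be the largest integer whose instance has bundle size at most $k$ and at most $n$ items. Let each of $m$ agents draw its weight function from that instance with probability $r/m$, and have zero weights otherwise. The probability in Lemma~\ref{lem:online} is then at most $(r/m)(1/r)=1/m$, and each agent still draws each of the $r$ labels with probability $1/m$. The same proof gives the bound
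\[
4/r=O\bigl(1/m+\log(k)/k+\sqrt{\log(n)/n}\bigr).
\]
For $k=2m-1$ and $n=2m^2-m$, the parameters used in \cite{MSV}, this is $O(\log(m)/m)$.

\section{Improved Bounds via Ruzsa--Szemer\'edi Graphs}\label{sec:rs}

In Section~\ref{sec:main}, each extra item in a bundle blocks a later agent with probability about $1/2$. Suitably chosen \emph{pairs} of items block far more often, so fewer of them are needed.

\begin{theorem}\label{thm:rs}
In the prophet IID model, every algorithm for the $k$-bounded online combinatorial auction problem has competitiveness $O(\log\log(k)/k)$ and $O(\sqrt{\log\log(n)/n})$.
\end{theorem}

The pairs are the edges of a Ruzsa--Szemer\'edi graph \cite{RS78}, that is, a graph with many large edge-disjoint induced matchings. Up to constants, the next lemma is due to Fischer et al.\ \cite{FLNRRS02}. We prove it in Appendix~\ref{app} for completeness.

\begin{lemma}\label{lem:rs}
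For every large $m$, there are a graph $H$ with at most $10m$ vertices and vertex sets $F_1,\dots,F_t$, with $\log t=\Omega(\log(m)/\log\log(m))$, such that:
\begin{enumerate}[itemsep=0pt,label=\normalfont(\alph*)]
\item Every $F_s$ contains $m$ pairwise disjoint edges of $H$.\label{rs-a}
\item Every edge of $H$ is contained in at most one $F_s$.\label{rs-b}
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rs}]
Let $b=\lceil\log(m)/\log(t)\rceil=O(\log\log m)$ and $k=12bm$. Each of the $m$ blocks now consists of $b$ disjoint copies of $H$, whose vertices are the items, so $n\le10bm^2$. Every nonempty set of at most $k$ items is a bundle. Each of the $m$ agents draws a label in $[m]$ and indices $s_1,\dots,s_b\in[t]$, all uniformly and independently. Its core consists, for each $j\in[b]$, of the vertices outside $F_{s_j}$ in the $j$-th copy of its block. It has weight one for a bundle that contains its core and an edge of each of the $bm$ copies, and weight zero otherwise.

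Suppose that a bundle $B$ of weight one has been sold, and fix an edge inside $B$ in every copy. A later core avoids $B$ only if, for each $j$, the fixed edge in the $j$-th copy of its block lies in $F_{s_j}$. By \ref{rs-b}, this has probability at most $t^{-b}\le1/m$. As in Lemma~\ref{lem:online}, we get $\EE[\ALG]\le2$.

Offline, choose one agent for each label that occurs, and give it its core. By \ref{rs-a}, every copy still has $m$ disjoint free edges, so each chosen agent can take one edge from every copy. It then holds a bundle of weight one, with at most $10bm+2bm=k$ items. As before, $\EE[\OPT]\ge m/2$, and the competitiveness is at most $4/m$.

Given a large $k$, take $m=\lfloor ck/\log\log k\rfloor$ for a small constant $c>0$. Given a large $n$, take $m=\lfloor c\sqrt{n/\log\log n}\rfloor$ and add items that nobody wants.
\end{proof}

\section{Table of Known and New Results}\label{sec:table}

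Table~\ref{tab} lists the bounds for the prophet IID model. Two of its lower bounds are standard. Giving the first agent its best bundle is $1/m$-competitive. Also, a feasible assignment uses fewer than $\sqrt n$ bundles of size above $\sqrt n$. Hence the better of the single-item prophet inequality \cite{KS77} and the algorithm of \cite{MSV} for $k=\lfloor\sqrt n\rfloor$ is $\Omega(1/\sqrt n)$-competitive.

The dependence on $m$ is therefore tight up to a constant. We leave open whether the remaining factors in $k$ and $n$ can be removed. They would disappear if Lemma~\ref{lem:rs} held with $t=m^{\Omega(1)}$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|ccc}
\toprule
 & Lower bound & Upper bound in \cite{MSV} & Theorem~\ref{thm:main} & Theorem~\ref{thm:rs}\\
\midrule
$k$ & $(1-e^{-k})/k$ \cite{MSV} & $O(\log(k)/k)$ & $O(\log(k)/k)$ & $\bm{O(\log\log(k)/k)}$\\
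$m$ & $1/m$ & $O(\log(m)/m)$ & $\bm{O(1/m)}$ & \\
$n$ & $\Omega(1/\sqrt n)$ & $O(\log(n)/\sqrt n)$ & $\bm{O(\sqrt{\log(n)/n})}$ & $\bm{O(\sqrt{\log\log(n)/n})}$\\
\bottomrule
\end{tabular}
\caption{Competitiveness in the prophet IID model. Improved bounds are in bold.}
\label{tab}
\end{table}

\appendix
\section{Missing Proof from Section~\ref{sec:rs}}\label{app}

We follow the inner-product construction of Fischer et al.\ \cite{FLNRRS02}, working modulo $2d$ to avoid boundary effects. We use Hoeffding's inequality \cite{Hoe63}: a sum $S$ of $d$ independent uniform signs satisfies $\PP[|S|>\lambda]\le2e^{-\lambda^2/(2d)}$.

\begin{proof}[Proof of Lemma~\ref{lem:rs}]
Let $d$ be the largest even integer with $N:=(2d)^d\le m$, so that $d=\Theta(\log(m)/\log\log(m))$. Let $U\subseteq\{-1,1\}^d$ be maximal subject to $|\langle u,v\rangle|\le d/2$ for all distinct $u,v\in U$. By maximality, every sign vector $v$ has $|\langle u,v\rangle|>d/2$ for some $u\in U$. By Hoeffding's inequality, each $u$ accounts for at most a $2e^{-d/8}$ fraction of these vectors. Hence $t:=|U|\ge e^{d/8}/2$, as required. We index the sets $F_s$ by $U$.

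Let $L$ and $R$ be two copies of $(\ZZ/2d\ZZ)^d$, and join $x\in L$ to $x+v\in R$ for every $v\in U$. Taking inner products modulo $2d$, let $I=\{0,\dots,d/2-1\}$ and
\[
F_u=\{x\in L:\langle u,x\rangle\in I\}\cup\{y\in R:\langle u,y\rangle\in d+I\}.
\]
The map $x\mapsto\langle u,x\rangle$ takes all $2d$ residues equally often, and $\langle u,u\rangle=d$. So the edges $\{x,x+u\}$ with $\langle u,x\rangle\in I$ are $N/4$ disjoint edges inside $F_u$.

Conversely, suppose that an edge $\{x,x+v\}$ lies inside $F_u$. Then $\langle u,v\rangle$ is congruent modulo $2d$ to an integer strictly between $d/2$ and $3d/2$. No integer in $[-d/2,d/2]$ has this property, so $u=v$. Since the edge determines $v$, it lies in at most one of the sets.

Finally, let $H$ consist of $\lceil4m/N\rceil$ disjoint copies of this graph, and replace each $F_u$ by the union of its copies. Then $H$ has at most $8m+2N\le10m$ vertices, and both \ref{rs-a} and \ref{rs-b} hold.
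\end{proof}

\end{document}
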